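\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CP}{\CC P}
\newcommand{\ord}{\operatorname{ord}}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{question}[proposition]{Question}

\title[Null Sasakian structures]{Null Sasakian structures on Smale-Barden manifolds from a single K3 surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The connected sum of $k$ copies of $S^2\times S^3$ carries a null Sasakian structure for every $2\leq k\leq 21$. This theorem was completed by Ca\~nas, Mu\~noz, Sch\"utt and Tralle. Its known proof combines two lists of weighted K3 surfaces with a separate construction for $k=2$. We give a short proof which treats all $k$ together. We contract a chain of $21-k$ rational curves on one explicit K3 surface. One more rational curve then shows both that the smooth locus is simply connected and that a suitable Seifert bundle is a manifold.
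\end{abstract}

\maketitle

\section{Introduction}

Sasakian manifolds are the odd-dimensional counterparts of K\"ahler manifolds. A Riemannian manifold $(M,g)$ is {\it Sasakian} if the cone $(M\times\RR_+,\,r^2g+dr^2)$ is K\"ahler. Such a manifold has a contact form $\eta$, whose Reeb field $\xi$ generates a transversally K\"ahler foliation $\cF_\xi$. The structure is {\it null} if the basic Chern class $c_1(\cF_\xi)$ is zero, that is, if the transverse Ricci form is the differential of a basic $1$-form.

A central theme of the book of Boyer and Galicki \cite{BG} is the existence of Sasakian structures on {\it Smale-Barden manifolds}, the closed simply connected $5$-manifolds. In the null case the only candidates are the connected sums $\#_k(S^2\times S^3)$ with $2\leq k\leq 21$, see \cite[Corollary 10.4]{K} and \cite[Theorem 10.3.8]{BG}. This leads to the following question (compare \cite[Open Problem 10.3.2]{BG}).

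\begin{question}
Which of these twenty manifolds have a null Sasakian structure?
\end{question}

The answer was obtained in three stages. Boyer, Galicki and Matzeu \cite{BGM} realized all $k\neq 2,17$ by means of Reid's list of $95$ weighted K3 hypersurfaces. Cuadros Valle \cite{CV} found $k=17$ in Iano-Fletcher's list of $84$ weighted complete intersections. Finally, Ca\~nas, Mu\~noz, Sch\"utt and Tralle \cite{CMST} settled $k=2$. They used Shioda's elliptic K3 surface with a fibre $I_{19}$, the triviality of its Mordell-Weil group, a criterion of Shimada and Zhang \cite{SZ} for an open K3 surface to be simply connected, and the homology theory of quasi-regular Seifert bundles. The outcome is the theorem stated in the introduction of \cite{CMST}.

\begin{theorem}\label{thm:main}
For each integer $k$ with $2\leq k\leq 21$, there is a null Sasakian structure on $\#_k(S^2\times S^3)$.
\end{theorem}

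Our aim is to prove the whole of Theorem \ref{thm:main} without any of these ingredients. The proof rests on the following observation. Suppose that a chain of $n$ rational curves on a K3 surface is met just once by another rational curve $C$, and that this happens on the $j$-th component, where $j$ is prime to $n+1$. Then $C$ kills the fundamental group of the complement of the chain, and it also supplies a Seifert bundle with smooth total space. The homotopy sequence of a circle bundle identifies the universal cover of that space with $\#_{21-n}(S^2\times S^3)$. A single K3 surface contains such configurations for all $n\leq 19$.

The surface itself is known. It belongs to the classification in \cite{SZ}, and its equation is due to Sch\"utt \cite[Section 10]{Sch}; we check by hand what we need about it. We claim no novelty for its chain of $19$ curves either: \cite{CMST} mentions the surface of \cite[Remark 4.10]{SZ} as an alternative to Shioda's, and as we recall that remark, it concerns this very chain. Killing the fundamental group of a lens space with a transverse sphere is a familiar device in rational blow-downs, see for instance \cite{P}. The smoothness condition for Seifert bundles is that of Koll\'ar \cite{K}, and partial resolutions of a fixed K3 orbifold are used to vary the Betti number in \cite{FGM}. What is new here, as far as we know, is the uniform argument through the curve $C$.

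Our general reference for complex surfaces is \cite{BPV}. All homology and cohomology groups have integer coefficients.

\section{Preliminaries on K3 surfaces and circle bundles}

A K3 surface $Y$ is simply connected, has $H^2(Y)\cong\ZZ^{22}$, and carries a holomorphic $2$-form without zeros. Every smooth rational curve on it has self-intersection $-2$. A {\it chain} is a union $E_1\cup\ldots\cup E_n$ of smooth rational curves in which consecutive curves meet transversally at one point and all other pairs are disjoint.

We quote four classical results. For the first, consider an equation
\begin{equation}\label{eqn:W}
 y^2=x^3+a_2x^2+a_4x+a_6,\qquad a_i\in\CC[t],\quad \deg a_i\leq 2i .
\end{equation}
The cubic on the right has discriminant
$$
 \delta=a_2^2a_4^2-4a_2^3a_6-4a_4^3+18a_2a_4a_6-27a_6^2 .
$$
Orders of vanishing at $t=\infty$ are defined by $\ord_\infty a_i=2i-\deg a_i$ and $\ord_\infty\delta=24-\deg\delta$.

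\begin{theorem}[Kodaira, Tate; see \cite{T} and {\cite[Lectures III, IV]{Mir}}]\label{thm:tate}
If $\ord\delta<12$ at every point of $\CP^1$, then the minimal smooth model of \eqref{eqn:W} is a projective K3 surface, elliptically fibred over $\CP^1$ with a section. Moreover:
\begin{enumerate}
\item where the cubic has a double but not a triple root, the fibre has type $I_\nu$ with $\nu=\ord\delta$;
\item where $\ord a_2\geq2$, $\ord a_4\geq 4$ and $\ord a_6=5$, the fibre has type $II^*$.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorem 2.7]{A}, \cite[Section III.5]{BPV}}]\label{thm:artin}
Let $\Gamma$ be a chain of $n\geq1$ curves of self-intersection $-2$ on a smooth projective surface $Y$, and put $m=n+1$. There is a morphism $\varpi:Y\to X$ onto a normal projective surface which contracts $\Gamma$ to a point $p$ and is an isomorphism elsewhere. A neighbourhood of $p$ is isomorphic to $B/\ZZ_m$, where $B\subset\CC^2$ is a small ball and $\zeta=e^{2\pi i/m}$ acts by $(z_1,z_2)\mapsto(\zeta z_1,\zeta^{-1}z_2)$. The preimage of this neighbourhood in $Y$ has $\Gamma$ as a deformation retract.
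\end{theorem}

\begin{theorem}[\cite{H}; see also {\cite[Section 7.5]{BG}}]\label{thm:BW}
Let $L$ be a Hermitian holomorphic line bundle on a complex manifold $S$, with positive curvature form $\omega$. Then the unit circle bundle of $L^{-1}$ has a canonical Sasakian structure. Its Reeb orbits are the fibres, $\ker\eta$ is isomorphic to the pull-back of $TS$, and the transverse K\"ahler form is a constant multiple of $\omega$.
\end{theorem}

\begin{theorem}[\cite{S}]\label{thm:smale}
A closed simply connected spin $5$-manifold with $H_2\cong\ZZ^k$ is diffeomorphic to $\#_k(S^2\times S^3)$.
\end{theorem}

\section{Examples of chains on a K3 surface}

\begin{definition}\label{def:tail}
Let $\Gamma=E_1\cup\ldots\cup E_n$ be a chain, $n\geq 1$. A {\it tail} of $\Gamma$ is a smooth rational curve $C\not\subset\Gamma$ for which there is an index $j$ with
$$
 C\cdot E_j=1,\qquad C\cdot E_i=0\ \text{ for } i\neq j,\qquad \gcd(j,n+1)=1 .
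$$
\end{definition}

\begin{proposition}\label{prop:example}
There is a projective K3 surface which contains, for each $1\leq n\leq 19$, a chain of $n$ curves with a tail.
\end{proposition}

\begin{proof}
Put $P=1+3t+t^2$, $Q=1+2t$, $R=1+t$, and consider
$$
 y^2=x^3+P\,x^2+2t^3Q\,x+t^6R .
$$
This is the equation of \cite[Section 10]{Sch} with $0$ and $\infty$ interchanged. Using $PR=Q^2+t^3$ and $Q^3-P^2=t^2(1+2t-t^2)$, we get
\begin{align*}
 \delta&=4t^6P^2(Q^2-PR)-32t^9Q^3+36t^9PQR-27t^{12}R^2\\
 &=4t^9(Q^3-P^2)+t^{12}(36Q-27R^2)\\
 &=t^{11}(4+17t+14t^2-27t^3).
\end{align*}
So $\delta$ has order $11$ at $0$, order $10$ at $\infty$, and order at most $3$ elsewhere. By Theorem \ref{thm:tate} we obtain an elliptic K3 surface with a section. At $t=0$ the cubic is $x^2(x+1)$, so the fibre has type $I_{11}$. At $t=\infty$ the orders of $a_2,a_4,a_6$ are $2,4,5$, so the fibre has type $II^*$.

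The fibre $II^*$ consists of a chain $E_1,\ldots,E_8$, with multiplicities $2,4,6,5,4,3,2,1$, and a smooth rational curve $E_0$ of multiplicity $3$ crossing $E_3$. The section $E_9$ meets each fibre transversally at one point, on a component of multiplicity one. Hence it meets the fibre $II^*$ on $E_8$. The fibre $I_{11}$ is a cycle of eleven smooth rational curves. Let $E_{10},\ldots,E_{19}$ be ten consecutive ones, starting with the one met by $E_9$. The dual graph of these twenty curves is
$$
\setlength{\arraycolsep}{2pt}
\begin{array}{ccccccccccccccccc}
 &&&&E_0&&&&&&&&&&&&\\
 &&&&|&&&&&&&&&&&&\\
 E_1&-&E_2&-&E_3&-&\cdots&-&E_8&-&E_9&-&E_{10}&-&\cdots&-&E_{19}.
\end{array}
$$
Take $\Gamma=E_1\cup\ldots\cup E_n$. For $n\leq 18$ the curve $E_{n+1}$ is a tail, with $j=n$. For $n=19$ the curve $E_0$ is a tail, with $j=3$, because $\gcd(3,20)=1$.
\end{proof}

\section{Null Sasakian structures}

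\subsection{Two consequences of having a tail}

Let $Y$ be a projective K3 surface and $\Gamma=E_1\cup\ldots\cup E_n\subset Y$ a chain with a tail $C$ meeting $E_j$. We keep the notation of Theorem \ref{thm:artin} and write
$$
 X^\circ=X-\{p\}=Y-\Gamma,\qquad V=\varpi^{-1}(B/\ZZ_m).
$$
We regard $X$ as an orbifold with chart $B$ at $p$. Thus functions and forms on $X$ are smooth if they are smooth on $X^\circ$ and on $B$.

\begin{lemma}\label{lem:top}
We have $\pi_1(X^\circ)=1$ and $H_2(X^\circ)\cong\ZZ^{22-n}$.
\end{lemma}

\begin{proof}
The set $V$ is simply connected, since it retracts by deformation onto $\Gamma$. The set $V-\Gamma=(B-\{0\})/\ZZ_m$ has $\pi_1=H_1=\ZZ_m$. We locate a generator as in \cite{Mum}, using the exact sequence
$$
 H_2(V)\to H_2(V,V-\Gamma)\to H_1(V-\Gamma)\to0 .
$$
By duality, the middle group is $H^2(\Gamma)$. It has a basis formed by small discs $D_i$ transverse to the $E_i$, and $[E_i]$ maps to $\sum_l(E_i\cdot E_l)D_l$. So the circles $\mu_i=\partial D_i$ generate $H_1(V-\Gamma)$, and they satisfy $\mu_{i+1}=2\mu_i-\mu_{i-1}$ for $1\leq i<n$, where $\mu_0=0$. Hence $\mu_i=i\mu_1$. It follows that $\mu_1$ is a generator, and so is $\mu_j$, as $\gcd(j,m)=1$.

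Choose $D_j$ inside the sphere $C$. Then $\mu_j$ also bounds the complementary disc in $C$, which misses $\Gamma$. Therefore the map $\pi_1(V-\Gamma)\to\pi_1(X^\circ)$ is trivial. Van Kampen's theorem for $Y=X^\circ\cup V$ now gives $\pi_1(X^\circ)\cong\pi_1(Y)=1$.

Finally, duality and $H^1(\Gamma)=0$ give
$$
 H_2(X^\circ)\cong H^2(Y,\Gamma)=\ker\big(H^2(Y)\to H^2(\Gamma)\big).
$$
This map $\ZZ^{22}\to\ZZ^n$ has rank $n$, because the matrix $(E_i\cdot E_l)$ has determinant $\pm m\neq0$.
\end{proof}

\begin{lemma}\label{lem:bundle}
There is a Hermitian holomorphic orbifold line bundle $L$ on $X$ with positive curvature, such that $\ZZ_m$ acts faithfully on the fibre over $0\in B$.
\end{lemma}

\begin{proof}
Let $f$ be a reduced equation of the preimage in $B$ of the curve $\varpi(C)$. This preimage is invariant, so $\gamma^*f=u_\gamma f$ for $\gamma\in\ZZ_m$, where $u_\gamma$ is a unit and $\chi(\gamma)=u_\gamma(0)$ is a character. Replacing $f$ by $\sum_\gamma\chi(\gamma)^{-1}\gamma^*f$ and shrinking $B$, we may assume that $\gamma^*f=\chi(\gamma)f$.

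We claim that $\chi$ is faithful. Let $e$ be its order. Then $f^e$ is invariant, so it defines a holomorphic function on $V$, with divisor $eC+\sum r_iE_i$ for some integers $r_i$. The cycle $Z=E_1+2E_2+\ldots+nE_n$ satisfies
$$
 Z\cdot C=j,\qquad Z\cdot E_i=0\ \text{ for } i<n,\qquad Z\cdot E_n=-m .
$$
A principal divisor on $V$ has degree zero on each $E_i$, hence on $Z$. Thus $ej=mr_n$. Since $\gcd(j,m)=1$, we get $m\mid e$, which proves the claim.

The pull-back of $\cO(C)|_{X^\circ}$ to $B-\{0\}$ is trivialized by the section $\sigma=1/f$. So $\cO(C)|_{X^\circ}$ extends to an orbifold line bundle $L_0$ on $X$, given near $p$ by $(B\times\CC)/\ZZ_m$, with $\ZZ_m$ acting on $\CC$ through $\chi$. Choose a Hermitian metric on $L_0$ with $|\sigma|^2=e^{-|z|^2}$ near $0$. Its curvature form $\theta$ equals $i\partial\bar\partial|z|^2>0$ near $0$.

Now embed $X$ in a projective space. The Fubini-Study curvature form $\omega_{FS}$ of $\cO(1)$ is smooth and semipositive on $B$, and positive on $X^\circ$. The form $\omega=\theta+N\omega_{FS}$ is therefore positive on a fixed neighbourhood of $p$ for all $N\geq 0$, and positive on the compact complement of that neighbourhood for large $N$. For such $N$ take $L=L_0\otimes\cO(N)$. As $\cO(1)$ is trivial near $p$, the action on the fibre is still $\chi$.
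\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Put $n=21-k$, so that $0\leq n\leq 19$, and let $Y$ be the surface of Proposition \ref{prop:example}. If $n\geq1$, take a chain of $n$ curves with a tail, and let $X$, $L$, $\omega$ be as above. If $n=0$, take $X=X^\circ=Y$, $L=\cO(1)$, $\omega=\omega_{FS}$, and disregard all mention of $p$; the conclusion of Lemma \ref{lem:top} still holds.

Let $M'\to X$ be the unit circle bundle of $L^{-1}$. Near $p$ it has the form $(B\times S^1)/\ZZ_m$, and this action is free by Lemma \ref{lem:bundle}. So $M'$ is a closed connected $5$-manifold. Apply Theorem \ref{thm:BW} over $X^\circ$ and over $B$. The resulting structures are canonical, so the second one descends to the quotient and the two agree on the overlap. Thus $M'$ is Sasakian.

Next we check that $M'$ is null and spin. Let $\Omega$ be a holomorphic $2$-form without zeros on $Y$. Its pull-back to $B-\{0\}$ extends over $0$ by Hartogs' theorem. The extension does not vanish at $0$, because a holomorphic function of two variables has no isolated zeros. Hence $h=\log|\Omega|^2_\omega$ is a smooth function on the orbifold $X$, that is, a basic function on $M'$. The transverse Ricci form is $i\partial\bar\partial h=d(i\bar\partial h)$, so the structure is null. Also, $\Omega$ trivializes the determinant of the complex bundle $\ker\eta$. Since $TM'=\RR\xi\oplus\ker\eta$, we get $w_2(M')=0$.

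It remains to compute the homotopy groups. Let $M^\circ\subset M'$ be the preimage of $X^\circ$. Its complement is a circle, of codimension $4$, so $\pi_i(M^\circ)\cong\pi_i(M')$ for $i=1,2$ by general position. By Lemma \ref{lem:top} and the Hurewicz theorem, $\pi_1(X^\circ)=1$ and $\pi_2(X^\circ)=H_2(X^\circ)\cong\ZZ^{k+1}$. The homotopy sequence of the principal circle bundle $M^\circ\to X^\circ$ therefore reads
$$
 0\to\pi_2(M')\to\ZZ^{k+1}\xrightarrow{\ c\ }\ZZ\to\pi_1(M')\to1,
$$
where $c$ is, up to sign, evaluation of $c_1(L)$. A general hyperplane section of $X$ lies in $X^\circ$, and $\omega$ has positive integral over it, so $c\neq0$. Hence $\pi_1(M')$ is finite and $\pi_2(M')\cong\ZZ^k$.

Let $M$ be the universal cover of $M'$. It is closed and spin, and the null Sasakian structure lifts to it. Moreover $H_2(M)\cong\pi_2(M)\cong\pi_2(M')\cong\ZZ^k$. By Theorem \ref{thm:smale}, $M$ is diffeomorphic to $\#_k(S^2\times S^3)$. \qed

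\begin{remark}
Passing to the universal cover spares us the search for a Chern class which is at once primitive, positive, and faithful at $p$. Only the last two properties are needed, and Lemma \ref{lem:bundle} provides them.
\end{remark}

\end{document}
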